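\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ct}{\widetilde{\C^*}}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}

\begin{document}

\title{A short proof of the $QQ$-system for lambda opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Masoero, Mukhin and Raimondo that the $Q$-functions of the $\la$-opers of the $\slth$ Gaudin model are holomorphic on $\C^*$ and satisfy the $QQ$-system and the Bethe equations of quantum KdV. We work in coordinates in which the oper is a perturbed Bessel equation and the $Q$-functions are single-valued by construction. We correct the statement at odd integer level. We also show that the $Q$-functions are generically entire.
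\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The subject of this note is the family of Schr\"odinger operators
\begin{equation}\label{LG}
L^G=\partial_x^2-U(x)-\la^2P(x),
\end{equation}
where $P(x)=x^k(x-1)$ with $k>-2$,
\[
U(x)=\frac{l(l+1)}{x^2}+\sum_{i=1}^{d_0}\left(\frac{2}{(x-s_i)^2}+\frac{k+s_i/(s_i-1)}{x(x-s_i)}\right),
\]
and the poles $s_i$ come from a solution of the Bethe Ansatz equations (BAE) of an $\slth$ Gaudin model. Masoero, Mukhin and Raimondo attached two connection coefficients $Q_\pm$ to $L^G$. Their main theorem, \cite[Theorem 4.8]{MMR}, states that $Q_\pm$ are holomorphic on $\C^*$ and satisfy the $QQ$-system
\[
\gamma\, Q_+(q\mu)Q_-(q^{-1}\mu)-\gamma^{-1}Q_+(q^{-1}\mu)Q_-(q\mu)=1,\qquad \mu=\la^{\frac{2}{k+3}},
\]
together with the corresponding Bethe equations. We do the following.
\begin{itemize}
\item We prove this theorem from the BAE, including the existence of the solutions that define $Q_\pm$, see Theorem \ref{thm:main}. Besides elementary complex analysis, the proof uses only the holomorphic dependence of solutions of a linear ODE on parameters. When $k$ is an odd integer, the statement printed in \cite{MMR} is false because of a logarithm in the asymptotics at infinity. For these $k$ we prove the corrected statement, see Remark \ref{rem:odd}.
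\item As a by-product, we show that $Q_\pm$ are entire under an explicit non-resonance condition, see Proposition \ref{prop:entire}. This settles the generic case of \cite[Conjecture 6.6]{MMR}.
\end{itemize}

\bigskip

\noindent
{\bf The method.}
Put $a=(k+3)/2$, and replace $(x,\la)$ by $z=\la x^a/a$ and $\mu=\la^{1/a}$. Then $L^G\psi=0$ becomes an equation whose coefficients are rational in $\mu$, and which is of Bessel type at $\mu=0$. All our solutions are constructed as functions of the complex number $\mu$, so no monodromy in the spectral parameter has to be computed. The equation has a symmetry $\sigma$, and the $QQ$-system is the Pl\"ucker relation between two Frobenius solutions, one subdominant solution $\Psi$, and $\sigma\Psi$.

The proof in \cite{MMR} obtains the Frobenius solutions by inverting Bessel operators on a Fr\'echet space of entire functions. It obtains a sequence of subdominant solutions from the Levinson-type theorem of \cite{CGM}, and then follows both families through a set of rotated operators and two independent symmetries. Here these three steps are replaced by a numerical recursion, one geometric series, and the map $\sigma$.

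\bigskip

\noindent
{\bf Earlier work.}
The $QQ$-system of quantum KdV is due to \cite{BLZ97}. Its derivation from Wronskians of rotated solutions goes back to \cite{DTa,DTb,BLZ01}, building on \cite{Sib}, and our last step is that argument. The $\la$-opers and their trivial monodromy are from \cite{GLVW}, see also \cite{MV}. A $QQ$-system for $L^G$ was suggested in \cite{KL}. Double Frobenius series were used for opers in \cite{MR}. Constructing a subdominant solution from a Volterra equation is classical, see \cite{Erd} and the lectures \cite{DM}.

A coordinate equivalent to $z$ appears in \cite[Section 3.5]{MMR} for $d_0=0$. It is set aside there for $d_0>0$, since it makes the poles depend on $\la$. Our observation is that the moving poles do no harm, and that it pays to carry out the whole construction in this coordinate. Recently Zeitlin \cite{Zei} derived $QQ$-relations in all ADE types from analytic hypotheses at $0$ and $\infty$, which he verifies for a different class, the generic Feigin--Frenkel--Hernandez opers. For $L^G$ we know of no earlier proof other than the one in \cite{MMR}.

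\bigskip

\noindent
{\bf Organization of the paper.}
Section \ref{sec:BAE} deduces trivial monodromy from the BAE. Section \ref{sec:Q} constructs the solutions at $0$ and $\infty$ and proves the main theorem. Section \ref{sec:limit}, which is not needed for that theorem, treats the point $\mu=0$.

\section{Bethe Ansatz equations and trivial monodromy}\label{sec:BAE}
Fix a real $k>-2$ and $l\in\C$. Let $s_1,\dots,s_{d_0},t_1,\dots,t_{d_1}$ be distinct non-zero complex numbers, with $s_i\neq1$, which satisfy the BAE
\begin{subequations}\label{BAE}
\begin{align}
\frac{1/2}{s_i-1}+\frac{k/2-l}{s_i}+\sum_{j}\frac{1}{s_i-t_j}-\sum_{j\neq i}\frac{1}{s_i-s_j}&=0,\label{BAEs}\\
\frac{l}{t_i}+\sum_{j}\frac{1}{t_i-s_j}-\sum_{j\neq i}\frac{1}{t_i-t_j}&=0.\label{BAEt}
\end{align}
\end{subequations}
We use the notation
\[
r=d_0-d_1,\qquad \nu=l+\tfrac12,\qquad a=\frac{k+3}{2},\qquad \beta=\frac{\nu+r}{a},
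\]
and
\[
q=e^{\frac{k+2}{k+3}\pi i},\qquad \gamma=e^{\frac{2l+1-2r(k+2)}{k+3}\pi i}.
\]
Thus $q^2=e^{-\pi i/a}$ and $\gamma=e^{\pi i\beta}$. We write $\Ct$ for the universal cover of $\C^*$, and $\Wr(\psi,\chi)=\psi\,\partial_x\chi-\chi\,\partial_x\psi$.

With $\vartheta=x\partial_x$ and $u=x^{-1/2}\psi$, the equation $L^G\psi=0$ reads
\begin{equation}\label{euler}
\vartheta^2u=\big(w(x)+\la^2x^{k+2}(x-1)\big)u,\qquad w(x)=x^2U(x)+\tfrac14 .
\end{equation}
The rational function $w$ has poles only at the $s_i$, and $w(0)=\nu^2$. The following lemma is known, see \cite{GLVW} and \cite[Section 2]{MMR}. We give a direct proof.

\begin{lem}\label{lem:mon}
For every $\la\in\C$, every local solution of $L^G\psi=0$ extends to a meromorphic function on $\Ct$. Moreover, $w(\infty)=(\nu+r)^2$.
\end{lem}
\begin{proof}
Let $f=x^{-l}\prod_j(x-t_j)/\prod_i(x-s_i)$ and $\alpha=f'/f$. Equations \eqref{BAEt} and \eqref{BAEs} say that, near $t_j$ and near $s_i$ respectively,
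\begin{equation}\label{alpha}
\alpha=\frac1{x-t_j}+O(x-t_j),\qquad \alpha=-\frac{1}{x-s_i}-\frac{P'(s_i)}{2P(s_i)}+O(x-s_i).
\end{equation}
So $f''/f=\alpha'+\alpha^2$ is regular at $t_j$ and has the same polar part as $U$ at $s_i$. The rational function $f''/f-U$ then has at most a simple pole at $0$, has no other pole, and is $O(x^{-2})$ at infinity. Hence $f''/f=U$. Since $x\alpha\to-(l+r)$ at infinity, $w(\infty)=(\nu+r)^2$.

By \eqref{alpha}, $Pf^2$ has a double pole without residue at $s_i$. It therefore has a local primitive $\Phi$ with a simple pole. For a solution $\psi$, put $h=\psi/f$ and $v=f^2h'-\la^2\Phi h$. Since $(f^2h')'=\la^2Pf^2h$, we get
\[
h'=f^{-2}(v+\la^2\Phi h),\qquad v'=-\la^2\Phi f^{-2}(v+\la^2\Phi h).
\]
As $f^{-2}$ has a double zero at $s_i$, this linear system is regular there. So $h$ is holomorphic and $\psi=fh$ is meromorphic at $s_i$. Since $\Ct$ is simply connected, the lemma follows.
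\end{proof}

\section{\texorpdfstring{$Q$}{Q}-functions and the \texorpdfstring{$QQ$}{QQ}-system}\label{sec:Q}

\subsection{Rescaled equation and its symmetry}
For $x,\la\in\Ct$ set
\[
z=\frac{\la x^a}{a},\qquad \mu=\la^{1/a},\qquad \psi=x^{\frac{1-a}{2}}\phi .
\]
Then $\vartheta=az\partial_z$ and $\la^2x^{k+3}=a^2z^2$, and $\phi$ is a constant multiple of $z^{1/2}u$. So \eqref{euler} becomes
\begin{equation}\label{main}
\partial_z^2\phi=\left(1-\eta+\frac{b(\eta)}{z^2}\right)\phi,\qquad \eta=\frac1x=\mu\,(az)^{-1/a},
\end{equation}
where $b(\eta)=w(1/\eta)/a^2-\frac14$ is rational and regular at $\eta=0$. We regard \eqref{main} as an equation in $z\in\Ct$ depending on a \emph{complex number} $\mu$. Its solutions are meromorphic on $\Ct$, by Lemma \ref{lem:mon} if $\mu\neq0$ and trivially if $\mu=0$.

For an open set $M\subset\C$, let $\A(M)$ be the space of solutions of \eqref{main} which are holomorphic in $(z,\mu)\in\Ct\times M$ away from the poles $\eta=1/s_i$.

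Suppose that a solution is holomorphic on an open subset of $\Ct\times M$ whose slice at each $\mu\in M$ is non-empty and connected. Then it \emph{extends uniquely to an element of $\A(M)$}. Indeed, it extends for each fixed $\mu$. A path which avoids the poles for one $\mu$ avoids them for all nearby $\mu$, so the extension is holomorphic in $\mu$ as well.

For $\phi_1,\phi_2\in\A(M)$ the Wronskian $[\phi_1,\phi_2]=\phi_1\partial_z\phi_2-\phi_2\partial_z\phi_1$ does not depend on $z$ and is holomorphic on $M$. In the original variables,
\begin{equation}\label{wr}
\Wr\big(x^{\frac{1-a}{2}}\phi_1,x^{\frac{1-a}{2}}\phi_2\big)=\la\,[\phi_1,\phi_2].
\end{equation}
The map $(z,\mu)\mapsto(e^{-\pi i}z,q^2\mu)$ fixes the complex numbers $\eta$ and $z^2$. Therefore
\[
(\sigma\phi)(z,\mu)=\phi(e^{-\pi i}z,q^2\mu)
\]
defines an automorphism of $\A(\C)$ and of $\A(\C^*)$, and
\begin{equation}\label{sigma}
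[\sigma\phi_1,\sigma\phi_2](\mu)=-[\phi_1,\phi_2](q^2\mu).
\end{equation}

\subsection{Frobenius solutions}
For each choice of sign, consider the non-resonance condition
\begin{equation}\tag{$N_\pm$}
\mp(2l+1)\notin\{m+(k+2)n\ :\ m,n\in\Z_{\geq0}\}.
\end{equation}
Condition $(N_+)$ is automatic if $\Re l>-\frac12$, and $(N_-)$ is automatic if $\Re l<-\frac12$. The solutions $\chi^\pm$ below are those of \cite[Corollary 4.4]{MMR}, which assumes these conditions and also $\Re l\neq-\frac12$.

\begin{prop}\label{prop:frob}
Assume $(N_\pm)$. There is a unique power series $F_\pm(x,\xi)$ with $F_\pm(0,0)=1$ such that
\[
\chi^\pm=x^{\frac12\pm\nu}F_\pm(x,\la^2x^{k+2})
\]
solves $L^G\chi^\pm=0$. It converges for $|x|<\min_i|s_i|$ and all $\xi\in\C$.
\end{prop}
\begin{proof}
Write $F_\pm=\sum g_{mn}x^m\xi^n$ and $w=\nu^2+\sum_{j\geq1}w_jx^j$, and put $E_{mn}=m+(k+2)n$. Equation \eqref{euler} is equivalent to
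\[
E_{mn}(E_{mn}\pm2\nu)\,g_{mn}=\sum_{j=1}^mw_j\,g_{m-j,n}+g_{m-1,n-1}-g_{m,n-1},
\]
where coefficients with a negative index are zero. By $(N_\pm)$, this determines all $g_{mn}$ from $g_{00}=1$.

Fix $0<\rho<\min_i|s_i|$ and $\tau>0$, and put $B=\sum_{j\geq1}|w_j|\rho^j+\rho\tau+\tau$. Since $k+2>0$, we have $|E_{mn}(E_{mn}\pm2\nu)|\geq B$ once $m+n$ is large. From then on, $|g_{mn}|\rho^m\tau^n$ is at most the maximum of the same quantity over indices with a smaller sum. So it is bounded, and convergence follows.
\end{proof}

In the new variables, $\chi^\pm=\la^{-\frac12\mp\beta}x^{\frac{1-a}2}X_\pm$, where
\begin{equation}\label{X}
X_\pm=(az)^{\frac12\pm\beta}\,\eta^{\pm r}F_\pm(1/\eta,\,a^2z^2\eta).
\end{equation}
Since $r$ is an integer, this is a single-valued function of $\mu\in\C^*$. Hence $X_\pm$ extends to an element of $\A(\C^*)$. Moreover,
\begin{equation}\label{Xprop}
\sigma X_\pm=-i\gamma^{\mp1}X_\pm,\qquad [X_+,X_-]=-2\nu .
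\end{equation}
The first identity is read off from \eqref{X}. The second, which requires both $(N_+)$ and $(N_-)$, follows from \eqref{wr}, because letting $x\to0$ gives $\Wr(\chi^+,\chi^-)=-2\nu$.

\subsection{The Sibuya solution}
Write $\sqrt{1-\eta}=\sum_{j\geq0}c_j\eta^j$, and put
\[
\omega(\mu)=\begin{cases}0,& a\notin\Z,\\ c_a\mu^a/a,& a\in\Z.\end{cases}
\]
Thus $\omega=0$ unless $k$ is an odd integer. Define
\[
p=\sum_{0\leq j\leq a}c_j\eta^j,\qquad S=z\sum_{0\leq j<a}\frac{c_j\eta^j}{1-j/a}+\omega(\mu)\log(az).
\]
Then $\partial_zS=p$. Since $\omega(q^2\mu)=-\omega(\mu)$, we also have $S+\sigma S=\pi i\omega$.

\begin{prop}\label{prop:sib}
There exists $\Psi\in\A(\C)$ such that, for every $\mu$,
\begin{equation}\label{asym}
e^S\Psi\to1,\qquad e^S\partial_z\Psi\to-1\qquad\text{as } z\to\infty,\ \ |\arg z|\leq\tfrac\pi2 .
\end{equation}
For each $\mu$, no other solution has these limits along the ray $\arg z=0$. Moreover,
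\begin{equation}\label{Psiprop}
[\Psi,\sigma\Psi]=2e^{-\pi i\omega}.
\end{equation}
\end{prop}
\begin{proof}
Two solutions with these limits on the ray $\arg z=0$ have Wronskian $O(e^{-2S})$, which tends to $0$. So they are proportional, and hence equal. By this uniqueness, it is enough to construct $\Psi$ for $\mu$ in an arbitrary disc $M$.

The substitution $\phi=e^{-S}g$ turns \eqref{main} into
\begin{equation}\label{g}
g''-2pg'=Hg,\qquad H=(1-\eta-p^2)+\partial_zp+\frac{b(\eta)}{z^2}.
\end{equation}
As $z\to\infty$, uniformly in $\mu\in M$, we have $p\to1$. The three terms of $H$ are $O(|z|^{-(\lfloor a\rfloor+1)/a})$, $O(|z|^{-1-1/a})$ and $O(|z|^{-2})$.

Let $n(z)=\Re z+|\Im z|$, and let $D$ be the wedge $\{n(z)>\rho\}$, placed in $\Ct$ by the principal argument. Note that $n(z+s)=n(z)+s$ for $s\geq0$, and that $n(z)\leq\sqrt2|z|$. So there are constants $B,\e>0$ such that, for all large $\rho$,
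\[
\Re p\geq\tfrac12,\qquad |H|\leq B\,n(z)^{-1-\e}\qquad\text{on } D\times M .
\]
For a bounded holomorphic function $g$ on $D\times M$ set
\[
Ig(z)=\int_0^\infty e^{2S(z)-2S(z+s)}(Hg)(z+s)\,ds,\qquad Kg(z)=\int_0^\infty Ig(z+s)\,ds .
\]
The exponential has modulus at most $e^{-s}$. Therefore $Ig$ and $Kg$ are holomorphic and, with $\|\cdot\|$ the supremum norm,
\begin{equation}\label{bounds}
|Ig(z)|\leq B\|g\|\,n(z)^{-1-\e},\qquad |Kg(z)|\leq B\e^{-1}\|g\|\,n(z)^{-\e}.
\end{equation}
Take $\rho$ so large that $\|K\|\leq\frac12$, and put $g=\sum_{j\geq0}K^j1$. Then $g=1+Kg$. Since $(Kg)'=-Ig$ and $(Ig)'=2p\,Ig-Hg$, the function $g$ solves \eqref{g}. By \eqref{bounds}, $g\to1$ and $g'\to0$ as $n(z)\to\infty$. As $n(z)\geq|z|$ for $|\arg z|\leq\frac\pi2$, the solution $\Psi=e^{-S}g$ satisfies \eqref{asym}. It extends to an element of $\A(M)$.

Finally, let $z\to\infty$ along $\arg z=\frac\pi2$. Then \eqref{asym} applies at both $z$ and $e^{-\pi i}z$, and gives $e^{S+\sigma S}[\Psi,\sigma\Psi]\to2$. This is \eqref{Psiprop}.
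\end{proof}

We put $\psi^{(0)}=x^{\frac{1-a}2}\Psi$. For $a\notin\Z$ we have $S=\la R(x)$, where $R(x)=\sum_{0\leq j<a}c_jx^{a-j}/(a-j)$. Along the ray $\arg(\la x^a)=0$, the limits \eqref{asym} then read
\[
x^{\frac{k+1}4}e^{\la R}\,\psi^{(0)}\to1,\qquad x^{-\frac{k+1}4}e^{\la R}\,\partial_x\psi^{(0)}\to-\la .
\]
By uniqueness, $\psi^{(0)}$ is the Sibuya solution of \cite{MMR}.

\subsection{\texorpdfstring{$QQ$}{QQ}-system and Bethe equations}
Under $(N_\pm)$ define
\begin{equation}\label{Qdef}
Q^*_\pm(\la)=C\la^{-\frac12\pm\frac{2l+2r+1}{k+3}}\Wr(\psi^{(0)},\chi^\pm),\qquad C=\tfrac12e^{-\frac{\pi i}4}\nu^{-\frac12}.
\end{equation}
If $\psi^{(0)}=A_-\chi^++A_+\chi^-$, then $Q_\pm^*=\pm e^{-\pi i/4}\nu^{1/2}\la^{-\frac12\pm\beta}A_\pm$. This is the definition in the introduction of \cite{MMR}. (The Wronskian formula in Section 4.4 there omits the factor $\frac12$ in $C$. Without it, the right-hand side of \eqref{QQ} would be $4$.)

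\begin{thm}\label{thm:main}
Let $k>-2$, and let $s_i,t_j$ solve the BAE \eqref{BAE}. Suppose first that $k$ is not an odd integer.
\begin{enumerate}[i)]
\item Under $(N_\pm)$, the function $Q^*_\pm$ is holomorphic on $\Ct$ and satisfies $Q^*_\pm(e^{(k+3)\pi i}\la)=Q^*_\pm(\la)$. Equivalently, $Q_\pm(\mu)=Q_\pm^*(\mu^{\frac{k+3}2})$ is holomorphic on $\C^*$.
\item Under $(N_+)$ and $(N_-)$, for all $\mu\in\C^*$,
\begin{equation}\label{QQ}
\gamma\, Q_+(q\mu)Q_-(q^{-1}\mu)-\gamma^{-1}Q_+(q^{-1}\mu)Q_-(q\mu)=1 .
\end{equation}
\item Under $(N_+)$, if $\mu\in\C^*$ is a zero of $Q_+$, then $Q_+(q^2\mu)\neq0$ and
\begin{equation}\label{Bethe}
\gamma^{-2}\,\frac{Q_+(q^{-2}\mu)}{Q_+(q^2\mu)}=-1 .
\end{equation}
\end{enumerate}
If $k$ is an odd integer, the same holds with the right-hand sides of \eqref{QQ} and \eqref{Bethe} replaced by $e^{-\pi i\omega(\mu/q)}$ and $-e^{2\pi i\omega(\mu)}$.
\end{thm}
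\begin{proof}
We treat all $k$ together. Put $\kappa=e^{-\pi i\omega(\mu)}$ and $\Psi_j=\sigma^j\Psi$.

i) By \eqref{wr} the powers of $\la$ in \eqref{Qdef} cancel, and $Q_\pm=C[\Psi,X_\pm]$. This is holomorphic on $\C^*$, because $\Psi,X_\pm\in\A(\C^*)$.

ii) From \eqref{sigma} and \eqref{Xprop} we get
\begin{equation}\label{shift}
C[\Psi_j,X_\pm]=(-i\gamma^{\pm1})^jQ_\pm(q^{2j}\mu),\qquad j\in\Z .
\end{equation}
Since the solution space is two-dimensional,
\[
[\Psi_0,X_+][\Psi_1,X_-]-[\Psi_0,X_-][\Psi_1,X_+]=[\Psi_0,\Psi_1][X_+,X_-].
\]
By \eqref{Xprop} and \eqref{Psiprop}, the right-hand side equals $-4\nu\kappa$. Multiplying by $-iC^2=-1/(4\nu)$ and using \eqref{shift}, we obtain
\[
\gamma\,Q_+(q^2\mu)Q_-(\mu)-\gamma^{-1}Q_+(\mu)Q_-(q^2\mu)=\kappa .
\]
It remains to replace $\mu$ by $\mu/q$.

iii) We have $[\Psi_0,\Psi_1]=2\kappa$, and $[\Psi_{-1},\Psi_0]=-2/\kappa$ by \eqref{sigma}. Apply $C[\,\cdot\,,X_\pm]$ to the identity
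\[
[\Psi_{-1},\Psi_1]\,\Psi_0=[\Psi_{-1},\Psi_0]\,\Psi_1+[\Psi_0,\Psi_1]\,\Psi_{-1}.
\]
With $T=[\Psi_{-1},\Psi_1]/(2i)$, formula \eqref{shift} gives
\begin{equation}\label{TQ}
T(\mu)Q_\pm(\mu)=\kappa^{-1}\gamma^{\pm1}Q_\pm(q^2\mu)+\kappa\gamma^{\mp1}Q_\pm(q^{-2}\mu).
\end{equation}
The solutions $\Psi_0,\Psi_1$ form a basis and $X_\pm\neq0$. So, by \eqref{shift}, $Q_\pm(\mu)$ and $Q_\pm(q^2\mu)$ never vanish together. Evaluating \eqref{TQ} at a zero of $Q_+$ finishes the proof.
\end{proof}

For $\omega=0$, relation \eqref{TQ} is the $TQ$-system of \cite[Theorem 4.9]{MMR}. The function $T$ is entire, since $\Psi_{\pm1}\in\A(\C)$.

\begin{rem}\label{rem:odd}
The exception at odd $k$ cannot be avoided. For these $k$, the paper \cite{MMR} adds the term $c_a\log x$ to $R(x)$ and normalizes $\psi^{(0)}$ by $\la R(x)=S-\omega\log\la$. Its function $Q_\pm^*$ is therefore ours times $e^{\omega\log\la}$. Under $\la\mapsto e^{(k+3)\pi i}\la$ it acquires the factor $e^{2\pi ic_a\la}$. Since $c_a\neq0$ and $Q_\pm\not\equiv0$, part i) fails in that normalization.

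Nor can one restore the right-hand side $1$ in \eqref{QQ} by multiplying $\Psi$ by a function $h$ holomorphic on $\C^*$. This would require $h(\mu)h(q^2\mu)=e^{\pi i\omega(\mu)}$. After applying $\mu\partial_\mu\log$, the Laurent coefficient of $\mu^a$ is $0$ on the left, because $q^{2a}=-1$, while it is $\pi ic_a$ on the right.

The effect of such logarithms is well known in related problems, see \cite{Sib,Zei}. The first exceptional value, $k=-1$, corresponds to the free-fermion point studied in \cite{MRu}. \qed
\end{rem}

\section{The point \texorpdfstring{$\mu=0$}{mu=0}}\label{sec:limit}
The Sibuya solution is already holomorphic at $\mu=0$, so only the Frobenius solutions need attention. Consider the condition
\begin{equation}\tag{$N'_\pm$}
\mp(2l+2r+1)\notin\{m+(k+3)n\ :\ m\in\Z_{\geq1},\ n\in\Z_{\geq0}\}.
\end{equation}
It follows from $(N_\pm)$ when $r=0$. For other $r$ it excludes a discrete set of values of $l$.

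\begin{prop}\label{prop:entire}
Under $(N_\pm)$ and $(N'_\pm)$, the function $Q_\pm$ is entire. If these conditions hold for both signs, then $Q_+(0)Q_-(0)\neq0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:mon}, $\chi^\pm$ continues holomorphically to all $\la^2\in\C$ and all $x\in\Ct$ not lying over an $s_i$. Setting $\la^2=\xi x^{-k-2}$, we obtain a continuation of $F_\pm(x,\xi)$. It is invariant under $x\mapsto e^{2\pi i}x$, because this is true for small $|x|$. Hence
\[
G(x,\zeta)=x^{\mp r}F_\pm(x,\zeta/x)=\sum_{n\geq0}G_n(x)\zeta^n
\]
is holomorphic and single-valued for $|x|>\max_i|s_i|$ and $\zeta\in\C$. Substituting $u=x^{\pm(\nu+r)}G(x,\la^2x^{k+3})$ into \eqref{euler} gives
\[
\big((\vartheta+e_n)^2-w(x)\big)G_n=(1-1/x)\,G_{n-1},\qquad e_n=\pm(\nu+r)+(k+3)n,
\]
with $G_{-1}=0$.

We show by induction that $G_n$ is holomorphic at $x=\infty$. If $G_{n-1}$ is, then $v=(G_n,\vartheta G_n)$ satisfies $|\vartheta v|\leq B(1+|v|)$ near infinity, for some constant $B$. By Gronwall's inequality along rays, $G_n$ grows at most polynomially, so it has at most a pole at infinity. A pole of order $m\geq1$ would force $(m+e_n)^2=w(\infty)=(\nu+r)^2$, which $(N'_\pm)$ excludes.

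Fix $\rho>\max_i|s_i|$. The series $\sum G_n\zeta^n$ converges uniformly for $|x|=\rho$ and bounded $\zeta$. By the maximum principle, it does so for $\rho\leq|x|\leq\infty$ as well. Thus $G(1/\eta,\zeta)$ is holomorphic for $|\eta|<1/\rho$ and $\zeta\in\C$. By \eqref{X},
\[
X_\pm=(az)^{\frac12\pm\beta}G(1/\eta,a^2z^2)
\]
is holomorphic near $(z,\mu)=(1,0)$. Therefore $Q_\pm=C[\Psi,X_\pm]$ is holomorphic at $\mu=0$.

For the last claim, the $QQ$-system at $\mu=0$ gives $(\gamma-\gamma^{-1})Q_+(0)Q_-(0)=1$.
\end{proof}

Condition $(N'_\pm)$ is automatic when $\pm\Re(l+r+\frac12)>0$. That case was treated by WKB estimates in \cite[Proposition 6.5]{MMR}. With our normalization at odd $k$, Proposition \ref{prop:entire} proves \cite[Conjecture 6.6]{MMR} whenever both Frobenius solutions are non-resonant and $(N'_+)$, $(N'_-)$ hold. For $r=0$ this is no additional restriction. We make no claim for the remaining values of $l$.

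\end{document}
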